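\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}

\title{Shy and Fixed-Distance Couplings by Mixing Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pascu and Popescu constructed shy and fixed-distance couplings of Brownian motions, and more generally couplings whose distance solves a prescribed differential equation. They assumed a positive injectivity radius, a lower bound on the Ricci curvature and an upper bound on the sectional curvature.

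We give a short proof of their theorem. The coupling is a single diffusion, whose generator is an explicit convex combination of those of the synchronous, perverse and independent couplings. The proof uses no frame bundle and no patching, and it is the same in all dimensions.

The argument also gives the optimal range of repulsion rates, twice the original one. With one more comparison estimate it shows that the upper bound on the sectional curvature is unnecessary, as Pascu and Popescu suspected.
\end{abstract}

\maketitle

\section{Introduction}

In the Brownian version of Rado's Lion and Man problem, both players perform Brownian motion on a $d$-dimensional Riemannian manifold $M$. The only thing left to choose is how their motions are correlated.

\begin{problem}\label{p:1}
Can the Man keep the Lion at bay?

That is, given two distinct points of $M$, is there a Markovian coupling of Brownian motions started there whose distance $\rho_t$ stays above a positive constant forever? Can $\rho_t$ even be constant, or another prescribed function of time?
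\end{problem}

Couplings which keep the particles apart were named \emph{shy} by Benjamini, Burdzy and Chen \cite{BBC}. Kendall \cite{Kendall09} proposed to obtain them on manifolds from the \emph{perverse} coupling, in which the particles take equal steps along the geodesic joining them and opposite steps across it.

The problem is also tied to curvature. By a theorem of von Renesse and Sturm \cite{vRS}, the bound $\Ric\ge k$ is equivalent to the existence of couplings with $\rho_t\le e^{-kt/2}\rho_0$. This inequality is achieved by the \emph{synchronous} coupling, in which the steps of the two particles are parallel. It is natural to ask for equality.

Pascu and Popescu \cite{PP} answered both questions for nearby starting points. Their result is recalled in Theorems~\ref{t:main} and \ref{t:general} below. They rotate the driving noise by a common angle in mutually orthogonal planes normal to the geodesic, and find the angle from a trigonometric equation. This needs $d$ to be odd, so for even $d$ they introduce an enlarged frame bundle. The planes can only be chosen locally, so local couplings are joined at stopping times. Exit time estimates and a Borel--Cantelli argument, in two versions according to the sign of $k$, then show that these times do not accumulate. Later work on deterministic distances treats spaces of constant curvature \cite{PP2,Benefice} and radially isoparametric manifolds \cite{CJK}. We know of no other proof for general manifolds.

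The paper is arranged as follows. Section~\ref{s:prelim} lists the textbook facts we use, and Section~\ref{s:main} contains the new proof. In Section~\ref{s:refine} we remove the upper bound on the sectional curvature, which settles a question raised in \cite[Section 4]{PP}. Section~\ref{s:appl} returns to the two motivations.

The idea is to average generators. Neither the synchronous nor the perverse coupling puts any noise into the distance. At short range, the desired drift of the distance lies between the drifts these two produce. Both the drift and the rate of quadratic variation are linear in the generator, so a convex combination has the desired drift and still no noise. Its weight solves a linear equation. Since the two generators involve no choices, there is nothing to patch.

Several ingredients have precedents. The closest is \cite[Section 3]{PP2}, where deterministic distances in $\R^d$ are obtained from a correlation matrix with eigenvalues $1,\lambda,\dots,\lambda$. An intrinsic version for surfaces of constant curvature is in \cite[Section 4.3]{Benefice}. Near the diagonal our mixture has this same correlation, with $\lambda$ depending on the two positions. The estimate for the synchronous coupling goes back to Kendall \cite{Kendall86} and Cranston \cite{Cranston}. For couplings described through their generators see Chen and Li \cite{ChenLi}, and for mixtures of the reflection and synchronous couplings see \cite{Eberle,CCJY}. Making the particles independent before they reach the cut locus is a known device \cite[Section 2.3]{Wang}, used in \cite{PP} at the suggestion of R.~Neel. What we add is the observation that one mixed generator proves the whole theorem.

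\section{Preliminaries}\label{s:prelim}

Throughout, $M$ is a complete connected Riemannian manifold without boundary, of dimension $d\ge2$. Its distance function is $\rho(x,y)$ and its injectivity radius is $i(M)$. We give $M\times M$ the product metric and write $\Delta_x,\Delta_y$ for the Laplacians in the two variables. For $0<r\le\infty$ let
\[
D_r=\{(x,y)\in M\times M:\ 0<\rho(x,y)<r\}.
\]
In particular, $D_\infty$ is the complement of the diagonal.

Let $(x,y)\in D_{i(M)}$ and $r=\rho(x,y)$, and let $\gamma:[0,r]\to M$ be the unit speed minimizing geodesic from $x$ to $y$. The distance, the geodesic and the parallel transport along it all depend smoothly on $(x,y)$. We use three facts from geometry, for which see \cite{Petersen}. The letter $K$ denotes sectional curvature.

\begin{itemize}
\item[(G1)] \emph{First variation.} We have $\nabla_x\rho=-\dot\gamma(0)$ and $\nabla_y\rho=\dot\gamma(r)$.
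\item[(G2)] \emph{Second variation.} If $E$ is a parallel unit field normal to $\gamma$, then the length $\ell(u)$ of the curve $s\mapsto\exp_{\gamma(s)}(uE(s))$ satisfies $\ell''(0)=-\int_0^rK(\dot\gamma,E)\,ds$.
\item[(G3)] \emph{Hessian comparison.} If $K\le\kappa^2$ with $\kappa>0$, and $r<\pi/(2\kappa)$, then $\Delta_x\rho$ and $\Delta_y\rho$ are both at least $(d-1)\kappa\cot(\kappa r)$.
\end{itemize}

A \emph{diffusion operator} on a manifold is a second order differential operator $L$ with smooth coefficients such that $L1=0$ and
\[
\Gamma_L(f):=\tfrac12L(f^2)-fLf\ge0\quad\text{for all smooth }f.
\]
It may be degenerate. We use three facts from probability.

\begin{itemize}
\item[(P1)] From each starting point there is a continuous process $(Z_t)_{t<\zeta}$, unique in law, such that
\[
N^f_t=f(Z_t)-f(Z_0)-\frac12\int_0^tLf(Z_s)\,ds
\]
is a local martingale on $[0,\zeta)$ for all smooth $f$. The lifetime $\zeta$ is the limit of the exit times $\zeta_n$ from an exhaustion by relatively compact open sets. This process, the \emph{diffusion generated by $L/2$}, is strong Markov, and $d\langle N^f\rangle_t=\Gamma_L(f)(Z_t)\,dt$. See \cite[Section 1.3]{Hsu}.
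\item[(P2)] Brownian motion on $M$, the diffusion generated by $\Delta/2$, has infinite lifetime if the Ricci curvature is bounded below \cite[Section 4.2]{Hsu}.
\item[(P3)] Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}.
\end{itemize}

As in \cite{BBC,PP}, a pair of Brownian motions $(X_t,Y_t)$ is a \emph{Markovian coupling} if the pair is Markov and, given the past of the pair up to time $s$, the processes $X_{s+\cdot}$ and $Y_{s+\cdot}$ are Brownian motions started at $X_s$ and $Y_s$.

A \emph{coupling operator} is a diffusion operator on an open subset of $M\times M$ which acts as $\Delta$ on functions of $x$ alone and on functions of $y$ alone. An example is $L^0=\Delta_x+\Delta_y$, which describes independent motions. A convex combination of coupling operators, with smooth functions as weights, is again a coupling operator. Its $\Gamma$ is the same combination of the individual $\Gamma$'s.

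\section{Shy and Fixed-Distance Couplings}\label{s:main}

The main result is the following, which is \cite[Theorem 4]{PP}. We write $\rho_t=\rho(X_t,Y_t)$. Statements about paths hold almost surely.

\begin{theorem}\label{t:main}
Suppose that $i(M)>0$, that $\Ric\ge k$ for some $k\in\R$, and that the sectional curvature is bounded above. Then there are $\epsilon,\delta>0$ such that any two points at distance $\rho_0\le\epsilon$ are the starting points of a Markovian coupling of Brownian motions with the following properties.
\begin{enumerate}
\item If $k<0$, then $\rho_t\ge\rho_0$ for all $t\ge0$, and $\rho_t=e^{-kt/2}\rho_0$ for $0\le t\le\delta$.
\item If $k\ge0$, then $\rho_t=e^{-kt/2}\rho_0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

It follows from a more general statement, which for $a<d-1$ is \cite[Theorem 5]{PP}.

\begin{theorem}\label{t:general}
Let $M$ be as in Theorem~\ref{t:main}. Let $0<b\le\infty$ and $0\le a<2(d-1)$, and let $F:(0,b)\to\R$ be a smooth function with
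\begin{equation}\label{e:F}
-\frac{2a}{r}\le F(r)\le kr.
\end{equation}
Then there are $\epsilon,\delta>0$ and a Markovian coupling of Brownian motions, defined for all times and all pairs of distinct starting points, such that the following hold whenever $\rho_0\le\epsilon$.
\begin{enumerate}
\item For $0\le t\le\delta$,
\begin{equation}\label{e:ode}
\frac{d\rho_t}{dt}=-\frac12F(\rho_t).
\end{equation}
\item If $k\le0$, then $\rho_t\ge\rho_0$ for all $t\ge0$.
\item If $k\ge0$ and $F\ge0$, then \eqref{e:ode} holds for all $t\ge0$.
\end{enumerate}
\end{theorem}

To obtain Theorem~\ref{t:main}, take $F(r)=kr$, $a=1$ and any $b>0$ with $|k|b^2\le2$. If the starting points coincide, take $Y=X$.

We prove Theorem~\ref{t:general} by applying the synchronous and perverse operators to the distance, mixing them, and following the distance along the resulting diffusion.

\subsection{The synchronous and perverse operators}

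For $(x,y)\in D_{i(M)}$, let $E_1=\dot\gamma,E_2,\dots,E_d$ be a parallel orthonormal frame along $\gamma:[0,r]\to M$. Define tangent vectors to $M\times M$ at $(x,y)$ by
\[
w_1^\pm=(E_1(0),E_1(r)),\qquad w_j^\pm=(E_j(0),\pm E_j(r))\quad(2\le j\le d),
\]
and set
\[
L^\pm f=\sum_{j=1}^d\Hess f(w_j^\pm,w_j^\pm).
\]
The sum over $j\ge2$ is the trace of a quadratic form on $\dot\gamma(0)^\perp$, so it does not depend on the frame. Hence $L^\pm$ are well defined, with smooth coefficients, on all of $D_{i(M)}$. They are coupling operators, because $\Gamma_{L^\pm}(f)=\sum_j\langle\nabla f,w_j^\pm\rangle^2$ and the vectors $w_j^\pm$ project to an orthonormal basis in each factor.

\begin{lemma}\label{l:pm}
If $\Ric\ge k$, then on $D_{i(M)}$
\[
\Gamma_{L^\pm}(\rho)=0,\qquad L^+\rho\le-k\rho,\qquad L^-\rho\ge2L^0\rho+k\rho.
\]
\end{lemma}

\begin{proof}
By (G1), $\langle\nabla\rho,w_j^\pm\rangle=0$ for every $j$, which is the first claim.

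For small $s,t$ we have $\rho(\gamma(s),\gamma(r+t))=r+t-s$. So $\Hess\rho$ vanishes on the plane spanned by $(E_1(0),0)$ and $(0,E_1(r))$, and only the indices $j\ge2$ contribute to $L^\pm\rho$ and to $L^0\rho$.

Let $j\ge2$ and take $E=E_j$ in (G2). The distance between the endpoints of the varied curve is $\rho(\exp_{(x,y)}(uw_j^+))$. It is at most $\ell(u)$, with equality at $u=0$. Therefore
\[
\Hess\rho(w_j^+,w_j^+)\le\ell''(0)=-\int_0^rK(\dot\gamma,E_j)\,ds.
\]
Summing over $j$ gives $L^+\rho\le-\int_0^r\Ric(\dot\gamma,\dot\gamma)\,ds\le-kr$.

Finally, the parallelogram identity for $\Hess\rho$ gives $L^+\rho+L^-\rho=2L^0\rho$, so the third claim follows from the second.
\end{proof}

\subsection{The generator of the coupling}\label{s:generator}

Choose $\kappa>0$ with $K\le\kappa^2$. By Lemma~\ref{l:pm} and (G3), for $0<\rho<\min\{i(M),\pi/(2\kappa)\}$ we have
\begin{equation}\label{e:perverse}
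\rho\,L^-\rho\ge4(d-1)\kappa\rho\cot(\kappa\rho)+k\rho^2.
\end{equation}
As $\rho\to0$, the right side tends to $4(d-1)>2a$. We can therefore fix $\epsilon>0$, with $4\epsilon<\min\{b,i(M)\}$, such that $L^-\rho>2a/\rho$ on $D_{4\epsilon}$. By Lemma~\ref{l:pm} and \eqref{e:F},
\[
L^+\rho\le-k\rho\le-F(\rho)\le\frac{2a}{\rho}<L^-\rho\quad\text{on }D_{4\epsilon}.
\]
Consequently
\[
\theta=\frac{-F(\rho)-L^+\rho}{L^-\rho-L^+\rho}
\]
is a smooth function from $D_{4\epsilon}$ to $[0,1]$. Take a smooth $\chi:(0,\infty)\to[0,1]$ which equals $1$ on $(0,2\epsilon]$ and $0$ on $[3\epsilon,\infty)$, and define
\begin{equation}\label{e:L}
L=\chi(\rho)\big[(1-\theta)L^++\theta L^-\big]+(1-\chi(\rho))L^0.
\end{equation}
This is a coupling operator on all of $D_\infty$. By Lemma~\ref{l:pm} and the choice of $\theta$,
\begin{equation}\label{e:key}
\Gamma_L(\rho)=0\quad\text{and}\quad L\rho=-F(\rho)\qquad\text{on }D_{2\epsilon}.
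\end{equation}

\subsection{End of the proof}

Let $(X_t,Y_t)_{t<\zeta}$ be the diffusion on $D_\infty$ generated by $L/2$, started at any pair $(x_0,y_0)$ of distinct points.

\emph{The distance.} The function $f=\chi(\rho)\rho$ is smooth on $D_\infty$ and equals $\rho$ on $D_{2\epsilon}$. By \eqref{e:key}, (P1) and (P3), the local martingale $N^f$ is constant on every time interval which the pair spends in $D_{2\epsilon}$. Thus
\begin{equation}\label{e:inside}
\rho_t\text{ solves \eqref{e:ode} on every time interval on which }\rho_t<2\epsilon.
\end{equation}
With $k^+=\max\{k,0\}$, it follows that
\begin{equation}\label{e:lower}
\rho_t\ge e^{-k^+t/2}\min\{\rho_0,2\epsilon\}\qquad\text{for all }t<\zeta.
\end{equation}
Indeed, suppose $\rho_t<2\epsilon$. Let $s$ be the last time before $t$ at which the distance equals $2\epsilon$, or $s=0$ if there is no such time. Then $\rho_s\ge\min\{\rho_0,2\epsilon\}$, and for $s<u\le t$ we have $\rho_u'\ge-k^+\rho_u/2$ by \eqref{e:inside} and \eqref{e:F}.

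\emph{The marginals.} Since $L$ is a coupling operator, $X$ solves the martingale problem for $\Delta/2$ up to each $\zeta_n$. Continuing it after $\zeta_n$ by a fresh Brownian motion therefore yields a Brownian motion on $M$. If $B$ denotes Brownian motion from $x_0$, then for $T,R>0$
\[
\p\Big(\sup_{t\le T\wedge\zeta_n}\rho(x_0,X_t)>R\Big)\le\p\Big(\sup_{t\le T}\rho(x_0,B_t)>R\Big).
\]
Let $n\to\infty$ and then $R\to\infty$. By (P2), $X$ is bounded on $[0,T\wedge\zeta)$, and so is $Y$. By completeness and \eqref{e:lower}, the pair stays in a compact subset of $D_\infty$ during this interval. Hence $\zeta\ge T$ for every $T$, and $X,Y$ are Brownian motions defined for all times. This holds for every starting pair, so the Markov property in (P1) shows that the coupling is Markovian.

\emph{The three assertions.} Let $\rho_0\le\epsilon$. Assertion (2) is contained in \eqref{e:lower}. Let $\tau$ be the first time at which $\rho_t=2\epsilon$. By \eqref{e:inside}, equation \eqref{e:ode} holds on $[0,\tau)$, and on this interval
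\[
(\rho_t^2)'=-\rho_tF(\rho_t)\le2a\le4d.
\]
So $\tau\ge3\epsilon^2/(4d)$, which gives (1) with $\delta=\epsilon^2/(2d)$. If $F\ge0$, then $\rho_t$ does not increase on $[0,\tau)$. In that case $\tau=\infty$, which gives (3). \qed

\section{Refinements and Comments}\label{s:refine}

The proof of the theorem of \cite{PP} is now complete. It used the upper bound on the sectional curvature only once, to bound $L^0\rho$ from below in \eqref{e:perverse}. The other hypotheses already give an adequate bound.

\begin{theorem}\label{t:ricci}
Theorems~\ref{t:main} and \ref{t:general}, and the estimate \eqref{e:lower}, remain true without the upper bound on the sectional curvature.
\end{theorem}

We need two more classical comparison results \cite{Petersen}. Suppose that $\Ric\ge-(d-1)\lambda^2$ with $\lambda>0$, and let $0<r<i(M)$.
\begin{itemize}
\item[(G4)] \emph{Laplacian comparison.} At distance $r$ from a point $p$, we have $\Delta\rho(p,\cdot)\le(d-1)\lambda\coth(\lambda r)$.
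\item[(G5)] \emph{Bishop's inequality.} The diffeomorphism $\xi\mapsto\exp_x(r\xi)$, from the unit sphere of $T_xM$ onto the geodesic sphere of radius $r$, has Jacobian at most $(\sinh(\lambda r)/\lambda)^{d-1}$.
\end{itemize}

Prolonging a geodesic is a well-known way to turn (G4) into a lower bound; see \cite{AC,CM}. The next lemma does this at both ends and keeps the mixed second derivatives. Distance spheres under lower bounds on curvature and conjugate radius are studied in depth by Brocks \cite{Brocks}, and we claim no priority for estimates of this type.

\begin{lemma}\label{l:laplace}
If $\Ric\ge-(d-1)\lambda^2$ with $\lambda>0$, and $0<3R<i(M)$, then on $D_R$
\[
L^0\rho\ge2(d-1)\lambda\left(\frac1{\sinh(\lambda\rho)}-\coth(\lambda R)\right).
\]
\end{lemma}

\begin{proof}
Fix $(x,y)\in D_R$, let $r=\rho(x,y)$, and prolong $\gamma$ to the points $p=\gamma(-R)$ and $q=\gamma(r+R)$. Since $r+2R<i(M)$, the geodesic is still minimizing between them. The function
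\[
h(x',y')=\rho(p,x')+\rho(x',y')+\rho(y',q)
\]
is smooth near $(x,y)$. By the triangle inequality it has a minimum there, so $\Hess h\ge0$ at $(x,y)$.

Let $S:\dot\gamma(0)^\perp\to\dot\gamma(r)^\perp$ be the differential at $\dot\gamma(0)$ of the map in (G5). The singular value decomposition gives orthonormal bases $(u_j)$ and $(v_j)$ of these two spaces with $Su_j=\sigma_jv_j$ and $\sigma_j>0$. By (G1), the value of $\nabla_x\rho$ at $(x,\exp_x(r\xi))$ is $-\xi$ for every unit vector $\xi$. Differentiating in $\xi$ in the direction $u_j$ yields
\[
\Hess\rho\big((u_j,0),(0,v_j)\big)=-1/\sigma_j.
\]
The same holds for $h$, because each of its other two summands depends on one variable only. Therefore
\[
0\le\sum_{j=1}^{d-1}\Hess h\big((u_j,v_j),(u_j,v_j)\big)\le L^0h-2\sum_{j=1}^{d-1}\frac1{\sigma_j}.
\]
In the second inequality we added the two non-negative terms of $L^0h$ in the direction of $\gamma$.

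By (G4), $L^0h\le L^0\rho+2(d-1)\lambda\coth(\lambda R)$. By (G5), $\prod_j\sigma_j\le(\sinh(\lambda r)/\lambda)^{d-1}$. The inequality between the arithmetic and geometric means then gives $\sum_j1/\sigma_j\ge(d-1)\lambda/\sinh(\lambda r)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ricci}]
Fix $\lambda$ and $R$ as in Lemma~\ref{l:laplace}. Together with Lemma~\ref{l:pm}, it gives
\[
\rho\,L^-\rho\ge4(d-1)\left(\frac{\lambda\rho}{\sinh(\lambda\rho)}-\lambda\rho\coth(\lambda R)\right)+k\rho^2\quad\text{on }D_R.
\]
The right side again tends to $4(d-1)$ as $\rho\to0$. Use this in place of \eqref{e:perverse}. The rest of Section~\ref{s:main} is unchanged.
\end{proof}

The range $a<2(d-1)$ cannot be enlarged. On the unit sphere, \cite[Theorem 1.1]{PP2} shows that a deterministic distance between co-adapted Brownian motions satisfies, for almost every $t$,
\[
\rho_t'\le(d-1)\left(\frac2{\sin\rho_t}-\tan\frac{\rho_t}2\right)=(d-1)\cot\frac{\rho_t}2<\frac{2(d-1)}{\rho_t}.
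\]
So Theorem~\ref{t:general}(1) fails there for $F(r)=-4(d-1)/r$, which corresponds to $a=2(d-1)$.

Our coupling is in general different from the one in \cite{PP}. In odd dimensions their local construction drives $Y$ by the noise of $X$ alone. Under \eqref{e:L}, near the diagonal, the steps normal to the geodesic have correlation $1-2\theta$, so $Y$ carries some randomness of its own. The definition of a Markovian coupling allows this. Additional noise also enters in \cite{PP}, in even dimensions and whenever the particles move independently.

\section{Applications}\label{s:appl}

\subsection{The Lion and the Man}

Since \eqref{e:lower} holds for every starting pair, the Man of Problem~\ref{p:1} is safe wherever the chase begins.

\begin{corollary}
Suppose that $i(M)>0$ and that the Ricci curvature is bounded below. Then there are $\eta>0$ and a Markovian coupling of Brownian motions such that, from any two distinct starting points, $\rho_t\ge\min\{\rho_0,\eta\}$ for all $t\ge0$.
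\end{corollary}

\begin{proof}
Choose $k\le0$ with $\Ric\ge k$, and take $F(r)=kr$ as in the deduction of Theorem~\ref{t:main}. By Theorem~\ref{t:ricci} the estimate \eqref{e:lower} holds, and it gives the claim with $\eta=2\epsilon$.
\end{proof}

\subsection{Ricci curvature and exact contraction}

A local characterization of $\Ric\ge k$ by couplings with exactly exponential distance is given in \cite[Section 5.2]{PP}. For $k\ge0$, Theorem~\ref{t:ricci} yields a version valid for all times.

\begin{corollary}
Suppose that $i(M)>0$ and let $k\ge0$. Then $\Ric\ge k$ if and only if there is $\epsilon>0$ such that any two points at distance at most $\epsilon$ admit a Markovian coupling of Brownian motions with $\rho_t=e^{-kt/2}\rho_0$ for all $t\ge0$.
\end{corollary}

\begin{proof}
If $\Ric\ge k$, the couplings exist by Theorem~\ref{t:ricci}. Conversely, let $P_t$ be the semigroup of Brownian motion and let $f\in C_c^\infty(M)$. The couplings give
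\[
|P_tf(x)-P_tf(y)|\le e^{-kt/2}\|\nabla f\|_\infty\,\rho(x,y)\qquad\text{whenever }\rho(x,y)\le\epsilon.
\]
Hence $\|\nabla P_tf\|_\infty\le e^{-kt/2}\|\nabla f\|_\infty$ for all such $f$ and all $t>0$. By \cite{vRS}, this gradient estimate is equivalent to $\Ric\ge k$.
\end{proof}

\end{document}
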